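\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\F}{\mathcal{F}(x)}
\newcommand{\g}{\gamma_{\mathbb{Q}(\sqrt D)}}
\newcommand{\gr}{\gamma_{\textup{rand}}(X)}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\baselineskip=16pt

\title[Euler-Kronecker constants of quadratic fields]{The distribution of Euler-Kronecker constants of quadratic fields near their conjectured extreme values}
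\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamzouri showed that the proportion of fundamental discriminants $|D|\leq x$ with $\pm\g>\tau$ is predicted by a random model for $\tau\leq \log\log x-2\log\log\log x-C$. We extend this comparison, with a smaller error term, to $\tau\leq\log\log x+\log\log\log x-C$, which is the whole conjectured range apart from the value of $C$. The zero-free half-plane $\re(s)>7/8$ allows $C=3.05$. The generalized Riemann hypothesis allows $C=1.66$, and gives the order of magnitude of the number of such discriminants until only $x^{11/15+o(1)}$ of them remain. The main new tool is a large sieve inequality with a variable exponent for symmetric functions of the values $\chi_D(p)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with Dedekind zeta function $\zeta_K(s)$. Following Ihara \cite{Ih}, the quantity
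$$\gamma_K=\lim_{s\to 1}\left(\frac{\zeta_K'}{\zeta_K}(s)+\frac{1}{s-1}\right)$$
is called the \emph{Euler-Kronecker constant} of $K$. For $K=\mathbb{Q}$ it is Euler's constant $\gamma$. For the quadratic field of discriminant $D$, with Kronecker symbol $\chi_D$, it is
$$\g=\gamma+\frac{L'}{L}(1,\chi_D).$$

Write $\log_k$ for the $k$-fold iterated logarithm, and $\F$ for the set of fundamental discriminants with $1<|D|\leq x$. Ihara deduced from the generalized Riemann hypothesis (GRH) that $|\g|\leq(2+o(1))\log_2|D|$. Mourtada and Murty \cite{MoMu} deduced from it that each of $\pm\g$ infinitely often exceeds $\log_2|D|+\log_3|D|+O(1)$; see \cite{DL} and \cite{To} for recent refinements. Lamzouri \cite{La} conjectured that the latter is the true size, so that
\begin{equation}\label{Conj}
|\g|\leq\log_2x+\log_3x+O(1)\qquad(D\in\F).
\end{equation}

His evidence came from a random model. Let $X(p)$ be independent random variables, indexed by the primes, with $\pr(X(p)=0)=1/(p+1)$ and $\pr(X(p)=1)=\pr(X(p)=-1)=p/(2(p+1))$, and put
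$$\gr=\gamma-\sum_p\frac{X(p)\log p}{p-X(p)}.$$
We shall compare the tails
$$\Phi_x^{\pm}(\tau)=\frac{1}{|\F|}\big|\{D\in\F:\pm\g>\tau\}\big|,\qquad \Phi^{\pm}(\tau)=\pr\big(\pm\gr>\tau\big).$$
The main theorem of \cite{La} is that
\begin{equation}\label{Old}
\Phi_x^{\pm}(\tau)=\Phi^{\pm}(\tau)\left(1+O\left(\frac{e^{\tau}(\log_2x)^3}{\tau\log x}\right)\right)\quad\text{for }1\leq\tau\leq\log_2x-2\log_3x-C.
\end{equation}
For large $\tau$, Theorem 1.2 of the same paper gives
\begin{equation}\label{Decay}
\Phi^{\pm}(\tau)=\exp\left(-\frac{e^{\tau-A^{\pm}}}{\tau}\left(1+O\left(\frac{\log\tau}{\tau}\right)\right)\right),
\end{equation}
where $A^+=A_0+2\zeta'(2)/\zeta(2)=-0.321\ldots$, $A^-=A_0-2\gamma=-0.335\ldots$, and
$$A_0=\int_0^1\frac{\tanh t}{t}\,dt+\int_1^{\infty}\frac{\tanh t-1}{t}\,dt.$$
Thus, for fixed $\theta>0$, the model gives probability $x^{-\theta+o(1)}$ to the values beyond
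$$\tau^{\pm}(x,\theta):=\log_2x+\log_3x+A^{\pm}+\log\theta,$$
and one expects the extreme values to occur at $\theta=1$. The range in \eqref{Old} stops about $3\log_3x$ before this point. Our main result reduces the gap to an explicit constant.

Call a number $\Theta\in[1/2,1)$ \emph{admissible} if no $L(s,\chi_D)$ vanishes in the half-plane $\re(s)>\Theta$. By the quasi-Riemann hypothesis proved in \cite{OA}, $\Theta=7/8$ is admissible. The admissibility of $\Theta=1/2$ is GRH for these $L$-functions, and a proof of it following Alp\"oge and Sernau is written out in \cite{Liu}. Since both sources are recent preprints, we keep $\Theta$ as a parameter.

\begin{thm}\label{Main}
Let $\Theta$ be admissible, let $\theta_0=\frac{8}{15}(1-\Theta)$, and let $x$ be large. For either sign, and uniformly for
\begin{equation}\label{Range}
1\leq\tau\leq\log_2x+\log_3x+A^{\pm}+\log\theta_0,
\end{equation}
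we have
$$\Phi_x^{\pm}(\tau)=\Phi^{\pm}(\tau)\left(1+O\left(\frac{e^{\tau}}{\tau\log x}\right)\right)\qquad\text{and}\qquad\Phi_x^{\pm}(\tau)\asymp\Phi^{\pm}(\tau).$$
The implied constants depend only on $\Theta$.
\end{thm}

For $\Theta=7/8$ we have $\theta_0=1/15$, and \eqref{Range} reaches $\log_2x+\log_3x-3.05$. For $\Theta=1/2$ we have $\theta_0=4/15$, and \eqref{Range} reaches $\log_2x+\log_3x-1.66$. In either case $\Phi_x^{\pm}(\tau)\sim\Phi^{\pm}(\tau)$ whenever $\log_2x+\log_3x-\tau\to\infty$, that is, whenever the predicted proportion is $x^{-o(1)}$.

We know of no earlier extension of the range in \eqref{Old}. The closest results concern $L(1,\chi_D)$, for which Granville and Soundararajan \cite{GrSo} introduced the variables $X(p)$. Using GRH, Dong and Wang \cite{DW} proved the analogue of Theorem \ref{Main} for $L(1,\chi_D)$ down to proportions $x^{-\theta}$ with $\theta=e^{-12-A_0}<3\cdot10^{-6}$. Dong, Feng and Wang \cite{DFW} reached $\theta=0.036\ldots$ for prime conductors. From the same input we reach $\theta=0.266\ldots$ for $\g$.

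When the proportion is a fixed power of $x$, the relative error in Theorem \ref{Main} is merely bounded, as it is in \cite{DW} and \cite{DFW}. However, a very short average over $\tau$ restores the asymptotic formula throughout the range.

\begin{thm}\label{Average}
In the setting of Theorem \ref{Main}, uniformly for $\tau$ in the range \eqref{Range} and $0<\delta\leq(\log x)^{-1/2}$, we have
$$\frac1\delta\int_{\tau}^{\tau+\delta}\frac{\Phi_x^{\pm}(u)}{\Phi^{\pm}(u)}\,du=1+O\left(\frac{1}{\delta\log x}\right).$$
\end{thm}

Theorem \ref{Main} and \eqref{Decay} have the following immediate consequence.

\begin{cor}\label{Count}
For large $\tau$ in the range \eqref{Range}, the estimate \eqref{Decay} holds with $\Phi_x^{\pm}$ in place of $\Phi^{\pm}$. In particular, for each fixed $0<\theta\leq\theta_0$,
$$\big|\{D\in\F:\pm\g>\tau^{\pm}(x,\theta)\}\big|=x^{1-\theta+o(1)}.$$
\end{cor}

Our argument also improves both the range and the error term of \eqref{Old} without any zero-free half-plane. The next result is independent of \cite{OA} and \cite{Liu}, and is the counterpart of the unconditional theorem in \cite{DW}.

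\begin{thm}\label{Classical}
There is a constant $C$ such that, for large $x$ and uniformly for $1\leq\tau\leq\log_2x+\log_4x-C$,
$$\Phi_x^{\pm}(\tau)=\Phi^{\pm}(\tau)\left(1+O\left(\frac{e^{\tau}\log_2x}{\tau\log x\log_3x}\right)\right).$$
\end{thm}

\begin{rem}
One expects that $\Phi_x^{\pm}(\tau)\sim\Phi^{\pm}(\tau)$ up to $\tau^{\pm}(x,\theta)$ for every fixed $\theta<1$. We fall short of this in two ways. First, even for $\Theta=1/2$ our range ends $\log(15/4)=1.32\ldots$ before $\tau^{\pm}(x,1)$. A barrier appears already at $\theta=1/2$, since square-root cancellation in character sums is unaffected by altering $\sqrt x$ of the characters. Second, for fixed $\theta>0$ we prove the asymptotic formula only in the averaged form of Theorem \ref{Average}.
\end{rem}

As in \cite{La}, we compute the Laplace transform of $\g$ after removing an exceptional set. The real part of its argument is now of size $\log x$, and the decisive primes are those of size about $\log x\log_2x$. We divide these into short blocks, and classify the discriminants by the sum of $\chi_D(p)$ over each block. Lemma \ref{Sieve} attaches to each class an exponent between $1$ and $2$ for which the class satisfies a large sieve inequality. On the classes with exponent near $2$, the exponential weight can be replaced by the square of a polynomial with few terms. The remaining classes turn out to contribute negligibly to the tail.

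Several ingredients come from earlier work. The test functions in Lemma \ref{Sieve} are squares of Krawtchouk polynomials, familiar from the linear programming bound for codes \cite{MRRW}. The same circle of ideas gives lower bounds for the frequency of extreme $L$-values in \cite{DYZZ} (see also \cite[Section 2]{DFW}). Our treatment of the large primes is a variant of the truncations in \cite{GrSo} and \cite{DW}, arranged so that it loses only an arbitrarily small power of $x$. The application of Esseen's inequality to a tilted distribution appears in \cite{Mi}.

Section 2 contains the arithmetic input, and Section 3 the facts that we need about the model. Sections 4 and 5 treat the large primes and the primes of intermediate size. We evaluate the Laplace transform in Section 6, and deduce the theorems in Section 7.

\section{Averages of polynomials in the values $\chi_D(p)$}

From now on we fix one of the two signs, and omit it from $\Phi_x$, $\Phi$ and $A$. Let $p_j$ be the $j$-th prime, and put
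$$a_j=\frac{p_j\log p_j}{p_j^2-1},\qquad b_j=\frac{\log p_j}{p_j^2-1}.$$
The $a_j$ decrease, and $a_j\sim1/j$ by the prime number theorem. Also $b_j\leq a_j/2$ and $b_j\ll j^{-2}$.

Besides the model $\pr$ we use a second probability measure $\pr_x$, with expectation $\ex_x$. Under it, $D$ is uniformly distributed in $\F$ and $X(p)=\chi_D(p)$. In both cases we extend $X$ completely multiplicatively, adjoin independent uniform signs $\varepsilon_j$, and define
$$Z_j=X(p_j)^2\in\{0,1\},\qquad Y_j=\mp X(p_j)+(1-Z_j)\varepsilon_j\in\{-1,1\}.$$
Under $\pr$ all the $Y_j$ and $Z_j$ are independent, and the $Y_j$ are uniform. Let $y=(\log x)^{200}$, and put
$$\xi_j=\mp\frac{X(p_j)\log p_j}{p_j-X(p_j)}=(a_jY_j\mp b_j)Z_j,\qquad S=\pm\gamma+\sum_{j\leq\pi(y)}\xi_j.$$

\begin{lem}\label{Short}
For all but $O(\sqrt x)$ discriminants $D\in\F$ we have
$$\pm\g=S+O\big((\log x)^{-5}\big).$$
\end{lem}

\begin{proof}
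Suppose that $\sqrt x\leq|D|\leq x$, and that $L(s,\chi_D)\neq0$ for $\re(s)>9/10$ and $|\im(s)|\leq y^{1/10}$. Then \cite[Proposition 2.3]{La}, with $k=1$ and $\delta=1/10$, gives
$$-\frac{L'}{L}(1,\chi_D)=\sum_{n\leq y}\frac{\Lambda(n)\chi_D(n)}{n}+O\big(y^{-1/40}\big).$$
Adding the prime powers $p^k>y$ with $p\leq y$ changes the sum by $O(y^{-1/3})$. By Heath-Brown's density theorem \cite{HB}, quoted in \cite[(2.2)]{La}, the condition on the zeros fails for only $O(x^{3/11+\epsilon})$ discriminants.
\end{proof}

Every complex function $F$ of the pairs $(Y_j,Z_j)$, $j\leq\pi(y)$, is uniquely a linear combination of monomials $\prod_{j\in I}Y_j\prod_{j\in I'}Z_j$. We say that such a monomial has degree $|I\cup I'|$, and we write $\|F\|$ for the sum of the absolute values of the coefficients of $F$. A product of monomials is a monomial, so
$$\max|F|\leq\|F\|,\qquad\|FG\|\leq\|F\|\,\|G\|,\qquad\|e^F\|\leq e^{\|F\|}.$$
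If $F$ depends on only $k$ of the pairs, then each of its $4^k$ coefficients is at most $2^k\max|F|$ in modulus, and hence
\begin{equation}\label{Few}
\|F\|\leq8^k\max|F|.
\end{equation}

Apart from Lemma \ref{Short}, our only arithmetic input is an inequality of the form
\begin{equation}\label{Hyp}
|\ex_xF-\ex F|\leq e^{-N}\|F\|\qquad\text{whenever }\deg F\leq BN.
\end{equation}

\begin{lem}\label{Characters}
Fix $B\geq1$. Then \eqref{Hyp} holds for all large $x$ in each of the following cases:
\begin{enumerate}
\item[(i)] $N=\vartheta\log x$, where $\Theta$ is admissible and $0<\vartheta<1-\Theta$ is fixed;
\item[(ii)] $N=\log x\log_3x/(500B\log_2x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $F$ is a monomial. Up to sign, its average over the $\varepsilon_j$ is $X(n)$, where $n=\prod_{j\in I}p_j\prod_{j\in I'\setminus I}p_j^2$. This integer has $\omega(n)\leq BN$ distinct prime factors, all at most $y$. Write $n=n_0n_1^2$ with $n_0$ squarefree. Recall that $\ex X(n)$ equals $\prod_{p|n}p/(p+1)$ if $n_0=1$ and vanishes otherwise, and that $|\F|=x/\zeta(2)+O(\sqrt x)$.

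(i) Fix $\sigma$ with $\Theta<\sigma<1-\vartheta$. We use the following standard consequence of the zero-free half-plane, proved in \cite[Theorem 1.2]{DWZZ}: there are $C,\delta>0$, depending only on $\Theta$ and $\sigma$, such that
$$\sum_{D\in\F}\chi_D(n)=\frac{x}{\zeta(2)}\ex X(n)+O\bigg(x^{\sigma}\exp\big(C(\log3n_0)^{1-\delta}\big)\prod_{p|n_1}(1+p^{-\sigma})\bigg).$$
Here $\log n_0\ll\log x\log_2x$, and the product is at most $\exp(2\sqrt{\omega(n)})$. The error is therefore at most $x^{\sigma+o(1)}$, which suffices.

(ii) If $n_0=1$, the same formula holds with error $O(2^{\omega(n)}\sqrt x)=O(x^{2/3})$, by the usual count of squarefree integers (see \cite[Section 2]{La}). If $n_0>1$, we use the Graham-Ringrose estimate in the form of \cite[Lemma 4.2]{GrSo}. For an integer $l\geq2$ it gives
$$\frac1x\sum_{D\in\F}\chi_D(n)\ll x^{-l/(8\cdot2^l)}\,2^{\omega(n)}\,y^{1/3}\,n_0^{1/(7\cdot2^l)}\,d(n_0)^{l^2/2^l},$$
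where $d$ is the divisor function. Take $l=\lfloor\log_3x\rfloor$, so that $\log n_0\leq BN\log y\leq\frac12l\log x$. The logarithm of the right hand side is then at most
$$-\left(\frac18-\frac1{14}\right)\frac{l\log x}{2^l}+O(BN).$$
This is less than $-2N$ for large $x$, because $2^l=o(\log_2x)$.
\end{proof}

In the rest of the paper we assume that $\sqrt{\log x}\leq N\leq\frac12\log x$, as is the case in Lemma \ref{Characters}.

\section{The Laplace transform of $\gr$}

For complex $s$ and real $r$ we put
$$\lap(s)=\ex\exp\big(\pm s\gr\big)=e^{\pm\gamma s}\prod_{j\geq1}\ex e^{s\xi_j},\qquad M(r)=\log\lap(r).$$
For $|s|\leq2N$ and $j>\pi(y)$ we have $\ex e^{s\xi_j}=1+O(N^2/j^2)$, and so
\begin{equation}\label{Trunc}
\ex e^{sS}=\lap(s)\big(1+O(N^{-4})\big)\qquad(|s|\leq2N).
\end{equation}
The function $M$ is strictly convex. By \cite[Proposition 4.1]{La}, as $r\to\infty$,
\begin{equation}\label{Masymp}
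\begin{aligned}
M(r)&=r\big(\log r+\log_2r+A-1+o(1)\big),\\
M'(r)&=\log r+\log_2r+A+o(1).
\end{aligned}
\end{equation}
Moreover $|M'(0)|<1$, since $\gamma$ and $\sum_jb_j=-\zeta'(2)/\zeta(2)$ both lie in $(0,1)$. Hence for $\tau\geq1$ there is a unique $\kappa=\kappa(\tau)$ with $M'(\kappa)=\tau$. It increases with $\tau$, it is at least $\kappa(1)>0$, and
\begin{equation}\label{Kappa}
\kappa\asymp\frac{e^{\tau}}{\tau}\quad(\tau\geq1),\qquad\kappa\sim\frac{e^{\tau-A}}{\tau}\quad(\tau\to\infty).
\end{equation}

We shall also use that, uniformly for $\kappa\leq N$ and $0\leq u\leq2$,
\begin{equation}\label{Scaling}
M(u\kappa)-u\kappa\tau=\kappa(u\log u-u)+o(N).
\end{equation}
This is trivial for bounded $\kappa$. As $\kappa\to\infty$, the left hand side divided by $\kappa$ tends to $u\log u-u$ for each $u$, by \eqref{Masymp}. The convergence is uniform, because these functions are monotonic on $[0,1]$ and on $[1,2]$ and the limit is continuous.

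Let $\nu$ be the distribution of $\pm\gr$ under the tilted probability measure $\lap(\kappa)^{-1}\exp(\pm\kappa\gr)\,d\pr$. Its mean is $\tau$, and its characteristic function is $\widehat\nu(t)=\lap(\kappa+it)/\lap(\kappa)$.

\begin{lem}\label{Density}
Let $\tau\geq1$. Then $\nu$ has variance $\asymp1/\kappa$, and it has a smooth density $\rho$ with $\rho\ll\sqrt\kappa$ and $\rho'\ll\kappa$. If $\kappa$ is large enough, then $\rho(u)\gg\sqrt\kappa$ for $|u-\tau|\leq2/\sqrt\kappa$. Finally, for all $\tau\geq1$ the function $\psi$ defined by
$$\Phi(u)=\lap(\kappa)e^{-\kappa u}\psi(u)$$
satisfies $\psi(u)\asymp1/\sqrt\kappa$ and $\psi'(u)\ll1$ for $\tau\leq u\leq\tau+1/\sqrt\kappa$.
\end{lem}

\begin{proof}
The $\xi_j$ remain independent after tilting. Let $j\geq\kappa+|t|+C$, where $C$ is a large constant, so that $\kappa a_j$ and $|t|a_j$ are at most $3/2$. The two non-zero values of $\xi_j$ differ by $2a_j$, and have tilted probabilities $q_1,q_2\gg1$. The characteristic function of $\xi_j$ therefore has squared modulus at most $1-4q_1q_2\sin^2(ta_j)$. Multiplying over these $j$, we find an absolute $c_0>0$ such that
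\begin{equation}\label{CharDecay}
|\widehat\nu(t)|\leq\exp\left(-\frac{c_0t^2}{\kappa+|t|}\right).
\end{equation}
Fourier inversion gives the density and the upper bounds for $\rho$ and $\rho'$. The same indices $j$, with $t=0$, show that the variance is $\gg1/\kappa$.

For any $j$, the largest value of $\xi_j$ is at least $a_j/2$ and has $\pr$-probability at least $1/3$. The other values are at most $0$, so their tilted probability is at most $2e^{-\kappa a_j/2}$. For $k=2,3$, the sum of the $k$-th absolute central moments of the $\xi_j$ is thus
$$\ll\sum_ja_j^ke^{-\kappa a_j/2}\ll\kappa^{1-k}.$$
Hence the variance is $\asymp1/\kappa$, and by Lyapunov's theorem the standardization of $\nu$ tends to the Gaussian law as $\kappa\to\infty$. By \eqref{CharDecay} and dominated convergence, the standardized densities converge uniformly. This gives the lower bound for $\rho$.

Since $\psi(u)=\int_0^{\infty}e^{-\kappa w}\rho(u+w)\,dw$, the upper bounds for $\psi$ and $\psi'$ follow, and so does the lower bound for $\psi$ when $\kappa$ is large. In particular the decreasing function $\Phi$ is everywhere positive, which gives the lower bound when $\kappa$ is bounded.
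\end{proof}

\section{The contribution of the large primes}

Fix $0<\eta<1/10$, and let $U\geq3/\eta$ be a constant that is sufficiently large in terms of $\eta$. From now on we assume that \eqref{Hyp} holds with $B=U+1$. We take $x$ large in terms of all fixed parameters, and the notation $o(\cdot)$ refers to $x\to\infty$.

Let $\cJ$ be the set of integers $j$ with $N/U<j\leq UN$. Split it into $J\ll U\sqrt N$ blocks $I_1,\dots,I_J$, each consisting of at most $\sqrt N$ consecutive integers. For $j\in I_i$ let $\widetilde a_j=\min_{k\in I_i}a_k$, so that $\widetilde a_j=(1+o(1))/j$ uniformly. We write
$$S=H+V+T,\qquad\text{where}\quad H=\pm\gamma+\sum_{j\leq N/U}\xi_j,\quad V=\sum_{j\in\cJ}\widetilde a_jY_j.$$
In this section we deal with the remainder $T$.

\begin{pro}\label{Large}
There is an event $\cG$, determined by the $Y_j$ and $Z_j$, on which $|T|\leq\eta$, and which satisfies
\begin{equation}\label{BadG}
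\pr(\cG^c)\leq e^{-2N},\qquad\pr_x(\cG^c)\leq e^{-(1-5\eta)N}.
\end{equation}
Moreover, if $|s|\leq2N$ and $F$ depends only on the pairs $(Y_j,Z_j)$ with $j\leq UN$, then
\begin{equation}\label{Transfer}
\big|\ex_x\big(Fe^{sT}\one_{\cG}\big)-\ex\big(Fe^{sT}\one_{\cG}\big)\big|\leq5e^{-(1-6\eta)N}\|F\|.
\end{equation}
\end{pro}

\begin{proof}
Put $U_0=U_1=U$, and $U_{i+1}=U_i^2$ for $i\geq1$. Let $m$ be the largest index with $U_mN<\pi(y)$, so that $m\ll\log U_m\ll\log N$. Then $T=T_0+\dots+T_m$, where
$$T_0=\sum_{j\in\cJ}(\xi_j-\widetilde a_jY_j),\qquad T_i=\sum_{\substack{U_iN<j\leq U_{i+1}N\\ j\leq\pi(y)}}\xi_j\quad(i\geq1).$$
We claim that, with an absolute constant $C\geq1$,
\begin{equation}\label{Moments}
\|T_i\|\leq C\log U_i,\qquad\ex\big(T_i^{2\ell}\big)\leq(C/U_i)^{\ell}
\end{equation}
for $0\leq i\leq m$ and all integers $1\leq\ell\leq N$. The first bound follows from $a_j\ll1/j$. For $i\geq1$ the second follows from Khintchine's inequality
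$$\ex\Big(\sum_ja_jY_jZ_j\Big)^{2\ell}\leq\Big(\ell\sum_ja_j^2\Big)^{\ell},$$
since the sums of $a_j^2$ and of $b_j$ over $j>U_iN$ are $O(1/(U_iN))$.

For $i=0$ we write
$$\xi_j-\widetilde a_jY_j=(a_j-\widetilde a_j)Y_j-a_jY_j(1-Z_j)\mp b_jZ_j.$$
The $a_j$ decrease, so $\sum_{j\in\cJ}(a_j-\widetilde a_j)\leq\sqrt N\max_{j\in\cJ}a_j$. It follows that $T_0\ll U(\sqrt N+W)/N$, where $W=\sum_{j\in\cJ}(1-Z_j)$. Let $k=2\lceil N\rceil$. Since $\sum_{j\in\cJ}1/p_j\leq1$, we have $\ex(k^W)\leq e^k$, and therefore
$$\ex(W^k)\leq\left(\frac{k}{e\log k}\right)^k\ex\big(k^W\big)\leq\left(\frac{k}{\log k}\right)^k.$$
Thus $\ex(T_0^k)^{1/k}=o(1)$, and \eqref{Moments} follows from H\"older's inequality.

Let $\cG$ be the event that $|T_i|\leq U_i^{-\eta}$ for $0\leq i\leq m$. On $\cG$ we have $|T|\leq\sum_iU_i^{-\eta}\leq\eta$, as $U$ is large. Markov's inequality with $\ell=\lfloor N\rfloor$ gives
$$\pr\big(|T_i|>U_i^{-\eta}\big)\leq\big(CU_i^{2\eta-1}\big)^{\lfloor N\rfloor}\leq e^{-3N}.$$
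For $\pr_x$ we take $\ell=\lceil2N/\log U_i\rceil$ instead. By \eqref{Hyp} and \eqref{Moments},
$$\pr_x\big(|T_i|>U_i^{-\eta}\big)\leq U_i^{2\eta\ell}\Big((C/U_i)^{\ell}+e^{-N}(C\log U_i)^{2\ell}\Big).$$
Here $U_i^{2\eta\ell}=e^{4\eta N+o(N)}$. For large $U$ we also have $(C/U_i)^{\ell}\leq U_i^{-\ell/2}\leq e^{-N}$ and $(C\log U_i)^{2\ell}\leq e^{\eta N/2}$. Summing over $i$ proves \eqref{BadG}.

We now approximate $e^{sT}$ by the polynomial
$$Q=\prod_{i=0}^m\ \sum_{0\leq k<k_i}\frac{(sT_i)^k}{k!},\qquad k_i=\left\lceil\frac{4N}{\eta\log U_i}\right\rceil.$$
Its degree is at most $\sum_ik_i\leq N$. For $w\geq k_i$ we have $\sum_{k<k_i}w^k/k!\leq(ew/k_i)^{k_i}$. Taking $w=2CN\log U_i$, we find for large $U$ that
$$\log\|Q\|\leq\sum_i\frac{5N}{\eta\log U_i}\log\big(C(\log U_i)^2\big)\leq\eta N.$$
On $\cG$ the number $w=|sT_i|$ satisfies $w\leq2NU_i^{-\eta}\leq2\eta N$. With $v=\eta\log U_i$, this gives $ew/k_i\leq\frac e2ve^{-v}\leq e^{-v/2}$. So the $i$-th factor of $Q$ approximates $e^{sT_i}$ with relative error at most
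$$e^{2w}(ew/k_i)^{k_i}\leq e^{-(2-4\eta)N}.$$
Since $|e^{sT}|\leq e^{2\eta N}$ on $\cG$, we deduce that $|Q-e^{sT}|\leq e^{-N}$ there. Off $\cG$ we use $|FQ|\leq e^{\eta N}\|F\|$ and \eqref{BadG}. Hence, for either measure, the means of $Fe^{sT}\one_{\cG}$ and $FQ$ differ by at most $2e^{-(1-6\eta)N}\|F\|$. Applying \eqref{Hyp} to $FQ$ completes the proof.
\end{proof}

\section{The contribution of the primes of intermediate size}

In this section we consider real functions
$$g=\sum_{I\subseteq\cJ}\widehat g(I)\prod_{j\in I}Y_j.$$
We call $g$ \emph{symmetric} if it is invariant under permutations of the indices within each block. A \emph{class} is an event obtained by prescribing the number of $j\in I_i$ with $Y_j=1$, for every $i$. A symmetric function takes a constant value $g(\cC)$ on each class $\cC$. The number of classes is $\prod_i(|I_i|+1)=e^{o(N)}$. For $0\leq\lambda\leq1$ we put
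$$\|g\|_{(\lambda)}=\bigg(\sum_I|\widehat g(I)|^{2/(1+\lambda)}\bigg)^{(1+\lambda)/2}.$$
This norm increases with $\lambda$, from $\ex(g^2)^{1/2}$ to $\|g\|$.

The inequality \eqref{Hyp} gives the large sieve bound $\ex_x(g^2)\leq\|g\|_{(0)}^2+e^{-N}\|g\|_{(1)}^2$. We show that on each class a single norm suffices, and that this norm does not depend on $g$.

\begin{lem}\label{Sieve}
To each class $\cC$ one can attach a number $\lambda=\lambda(\cC)\in[0,1]$ such that
$$\pr_x(\cC)\,g(\cC)^2\leq e^{-\lambda N+o(N)}\|g\|_{(\lambda)}^2$$
for all symmetric $g$. The term $o(N)$ is uniform in $\cC$ and $g$.
\end{lem}

\begin{proof}
For $\kk=(k_1,\dots,k_J)$ with $0\leq k_i\leq|I_i|$, let $e_{\kk}$ be the product over $i$ of the $k_i$-th elementary symmetric polynomial in $(Y_j)_{j\in I_i}$. It is a sum of $n_{\kk}=\prod_i\binom{|I_i|}{k_i}$ distinct monomials. By \eqref{Hyp},
\begin{equation}\label{Kraw}
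\pr_x(\cC)\,e_{\kk}(\cC)^2\leq\ex_x(e_{\kk}^2)\leq n_{\kk}+e^{-N}n_{\kk}^2\leq2n_{\kk}\qquad\text{if }n_{\kk}\leq e^N.
\end{equation}
Define
$$\mu(\lambda)=\max_{\kk}\frac{e_{\kk}(\cC)^2}{n_{\kk}^{1+\lambda}}\geq1,$$
and call $\kk$ \emph{optimal} for $\lambda$ if it attains this maximum. A symmetric function has the form $g=\sum_{\kk}c_{\kk}e_{\kk}$, and $|c_{\kk}|n_{\kk}^{(1+\lambda)/2}\leq\|g\|_{(\lambda)}$. There are $e^{o(N)}$ vectors $\kk$, so
$$g(\cC)^2\leq e^{o(N)}\mu(\lambda)\|g\|_{(\lambda)}^2.$$
It remains to find $\lambda$ with $\pr_x(\cC)\mu(\lambda)\leq e^{-\lambda N+o(N)}$.

Consider the set of $\lambda\in[0,1]$ for which some optimal $\kk$ has $n_{\kk}\leq e^N$. This set is closed. It contains $1$, because $|e_{\kk}|\leq n_{\kk}$ shows that $\kk=\mathbf{0}$ is optimal for $\lambda=1$. Let $\lambda$ be its least element. If $\lambda=0$, then $\pr_x(\cC)\mu(0)\leq2$ by \eqref{Kraw}, and we are done.

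Suppose that $\lambda>0$. Approaching $\lambda$ from below, we see that $\lambda$ also has an optimal vector $\kk'$ with $n_{\kk'}>e^N$. Now the quantity being maximized is a product of $J$ non-negative factors, of which the $i$-th depends only on $k_i$. So a vector is optimal exactly when each of its coordinates maximizes the corresponding factor. We may therefore pass from an optimal $\kk$ with $n_{\kk}\leq e^N$ to $\kk'$ through optimal vectors, changing one coordinate at a time. Each step multiplies $n_{\kk}$ by at most $2^{\sqrt N}$. Hence some optimal $\kk$ satisfies $2^{-\sqrt N}e^N\leq n_{\kk}\leq e^N$. For this $\kk$, \eqref{Kraw} gives
$$\pr_x(\cC)\mu(\lambda)\leq2n_{\kk}^{-\lambda}\leq2^{1+\sqrt N}e^{-\lambda N},$$
as required.
\end{proof}

We shall apply the lemma to the symmetric functions
$$f_r=\frac{e^{rV/2}}{(\ex e^{rV})^{1/2}}=\prod_{j\in\cJ}\frac{1+Y_j\tanh(r\widetilde a_j/2)}{\big(1+\tanh^2(r\widetilde a_j/2)\big)^{1/2}}\qquad(0\leq r\leq N).$$
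To describe their norms, write $z=\tanh(v/2)$ for $v\geq0$, and put
$$G_{\lambda}(v)=(1+\lambda)\log\big(1+z^{2/(1+\lambda)}\big)-\log(1+z^2),\qquad\Delta(\lambda)=\int_0^{\infty}G_{\lambda}(v)\frac{dv}{v^2}.$$
The function $G_{\lambda}(v)$ is non-negative, and is uniformly continuous for $0\leq\lambda\leq1$ and $0\leq v\leq2U$. Also $r\widetilde a_j=r/u+o(1)$ for $j\in\cJ$ and $j\leq u\leq j+1$. Therefore, uniformly in $\lambda$ and $r$,
\begin{equation}\label{Norms}
\log\|f_r\|_{(\lambda)}^2=\sum_{j\in\cJ}G_{\lambda}(r\widetilde a_j)\leq\int_0^{\infty}G_{\lambda}(r/u)\,du+o(N)=r\Delta(\lambda)+o(N).
\end{equation}
Here $\Delta(1)=\infty$, and $r\Delta(\lambda)$ is read as $0$ when $r=0$. The constant that governs our range is
\begin{equation}\label{Cstar}
c_*=\sup_{0<\lambda\leq1}\frac{1-e^{-\Delta(\lambda)}}{\lambda}.
\end{equation}
Numerical integration suggests that $c_*$ is about $1.75$, but we use only the following bounds.

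\begin{lem}\label{Constant}
We have $1\leq c_*\leq1.874<15/8$.
\end{lem}

\begin{proof}
The lower bound comes from $\lambda=1$. Let $0<\lambda<1$ and $b=2\lambda/(1+\lambda)$. Then
$$G_{\lambda}(v)\leq\lambda\log(1+z^2)+(1+\lambda)\frac{z^{2-b}-z^2}{1+z^2}.$$
We have $1+z^2=\cosh v/\cosh^2(v/2)$, so Frullani's formula for the function $(\log\cosh v)/v$ gives $\int_0^{\infty}\log(1+z^2)v^{-2}dv=\log2$. Since $v\geq2z$ and $dv=2\,dz/(1-z^2)$, we also have
\begin{align*}
\int_0^{\infty}\frac{z^{2-b}-z^2}{1+z^2}\frac{dv}{v^2}&\leq\frac12\int_0^1\frac{z^{-b}-1}{1-z^4}\,dz\\
&=\frac12\sum_{k\geq0}\frac{b}{(4k+1)(4k+1-b)}\leq\frac b2\left(\frac1{1-b}+\frac{\pi^2}{96}\right).
\end{align*}
Consequently
$$\Delta(\lambda)\leq\lambda\left(\log2+\frac{1+\lambda}{1-\lambda}+\frac{\pi^2}{96}\right)\leq1.796\lambda+2\sum_{k\geq2}\lambda^k.$$
Let $a=1.874$, and note that $a^k/k\geq2$ for $k\geq4$. If $a\lambda<1$, a comparison of power series gives
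$$-\log(1-a\lambda)-\Delta(\lambda)\geq\lambda\big(0.078-0.245\lambda+0.193\lambda^2\big)>0,$$
the quadratic having negative discriminant. Thus $1-e^{-\Delta(\lambda)}\leq a\lambda$. This inequality is trivial when $a\lambda\geq1$.
\end{proof}

Let $h$ be the largest possible value of $H$. Under $\pr$ it is attained with probability at least $3^{-N/U}$. For $r\geq0$ we have $\ex e^{r\xi_j}\geq\frac{p_j}{p_j+1}e^{-rb_j}\cosh(r\widetilde a_j)$ when $j\in\cJ$, and $\ex e^{r\xi_j}\geq e^{-rb_j}$ for all $j$ by Jensen's inequality. Since $\sum_{j>N/U}b_j\ll U/N$ and $\sum_{j\in\cJ}1/p_j\leq1$, it follows that
\begin{equation}\label{Head}
e^{rh}\,\ex e^{rV}\leq3^{N/U}e^{O(U)}\lap(r)\leq e^{\eta N}\lap(r)\qquad(0\leq r\leq N).
\end{equation}

\begin{pro}\label{Middle}
Fix $0<\alpha<1/c_*$. There are a constant $0<c<1-\alpha$, depending on $\alpha$ but not on $\eta$ or $U$, and a union of classes $\cT$, such that the following holds whenever $\tau\geq1$ and $\kappa=\kappa(\tau)\leq\alpha N$. There is a symmetric function $R$ with
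\begin{equation}\label{Approx}
\|R^2\|\leq e^{(1-c)N},\qquad\ex_x\big|f_{\kappa}^2\one_{\cT}-R^2\big|\leq e^{-cN},\qquad\ex\big|f_{\kappa}^2-R^2\big|\leq e^{-cN}.
\end{equation}
Moreover,
\begin{equation}\label{BadT}
\pr_x\big(\cT^c\cap\{V\geq\tau-h-2\eta\}\big)\leq e^{-\kappa-cN+3\eta N}.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{Cstar} we have $\Delta(\lambda)\leq c_*\lambda+O(\lambda^2)$ for small $\lambda$. So we can fix $\lambda_1,\beta\in(0,1)$ with $\alpha\Delta(\lambda_1)<\beta\lambda_1$. We then fix $\lambda_0\in(0,\lambda_1)$ so small that
$$c_1:=\frac{\beta(\lambda_1-\lambda_0)-(1+\lambda_0)\alpha\Delta(\lambda_1)}{1+\lambda_1}>0,$$
and we put
$$c=\tfrac12\min\big(c_1/2,\ \lambda_0(1-\beta),\ \lambda_0(1-\alpha c_*)\big).$$
Let $\cT$ be the union of the classes with $\lambda(\cC)\leq\lambda_0$.

Write $f=f_{\kappa}$, and let $R$ be the sum of those terms of $f$ for which $\widehat f(I)^2\geq e^{-\beta N}$. This is a symmetric function. As $\sum_I\widehat f(I)^2=1$, it has at most $e^{\beta N}$ terms, and H\"older's inequality gives
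\begin{equation}\label{NormR}
\|R\|_{(\lambda)}^2\leq e^{\lambda\beta N}\qquad(0\leq\lambda\leq1).
\end{equation}
In particular $\|R^2\|\leq e^{\beta N}\leq e^{(1-c)N}$ and $\ex(R^2)\leq1$, so that $\ex_x(R^2)\leq2$ by \eqref{Hyp}. For the omitted terms, Rankin's trick and \eqref{Norms} give
$$\|f-R\|_{(\lambda_0)}^2\leq\exp\left(-\beta N\frac{\lambda_1-\lambda_0}{1+\lambda_1}\right)\big(\|f\|_{(\lambda_1)}^2\big)^{(1+\lambda_0)/(1+\lambda_1)}\leq e^{-c_1N+o(N)}.$$
This is also a bound for $\ex((f-R)^2)$. We apply Lemma \ref{Sieve} to $f-R$ on the classes in $\cT$, and to $R$ on the other classes, using \eqref{NormR}. After summing over the classes we obtain
$$\ex_x\big((f-R)^2\one_{\cT}\big)\leq e^{-c_1N+o(N)},\qquad\ex_x\big(R^2\one_{\cT^c}\big)\leq e^{-\lambda_0(1-\beta)N+o(N)}.$$
Since $|f^2-R^2|\leq(f-R)^2+2|R||f-R|$, the last two bounds in \eqref{Approx} now follow from the Cauchy-Schwarz inequality.

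To prove \eqref{BadT}, let $\cC$ be a class with $\lambda=\lambda(\cC)>\lambda_0$ and $V(\cC)\geq\tau-h-2\eta$. For $0\leq r\leq\kappa$, \eqref{Head} gives $f_r(\cC)^2\geq\exp(r\tau-M(r)-3\eta N)$. Hence, by Lemma \ref{Sieve} and \eqref{Norms},
$$\pr_x(\cC)\leq\exp\big(-\lambda N+r\Delta(\lambda)+M(r)-r\tau+3\eta N+o(N)\big).$$
We are free to choose $r$ according to the class, and we take $r=\kappa e^{-\Delta(\lambda)}$. By \eqref{Scaling} and \eqref{Cstar},
$$r\Delta(\lambda)+M(r)-r\tau=-\kappa e^{-\Delta(\lambda)}+o(N)\leq-\kappa+\lambda c_*\alpha N+o(N).$$
Therefore
$$\pr_x(\cC)\leq\exp\big(-\kappa-\lambda_0(1-\alpha c_*)N+3\eta N+o(N)\big),$$
and we finish by summing over the $e^{o(N)}$ classes.
\end{proof}

\section{The Laplace transform of $\g$}

We now fix the parameters. Given $0<\alpha<1/c_*$, take $c$ from Proposition \ref{Middle}, put $\eta=c/100$, and choose $U$ as in Section 4. Then $B=U+1$ depends only on $\alpha$, and implied constants may from now on depend on $\alpha$. Put
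$$\cA=\cG\cap\cT,\qquad t_0=\frac{\eta N}{3\log U}.$$
Under $\pr_x$, let $S^*=S$ if $D$ is one of the exceptions in Lemma \ref{Short}, and let $S^*=\pm\g$ otherwise. Thus $S^*=S+O(N^{-5})$ in all cases.

\begin{pro}\label{Laplace}
Suppose that $\tau\geq1$ and $\kappa=\kappa(\tau)\leq\alpha N$. For $s=\kappa+it$ with $|t|\leq t_0$ we have
\begin{equation}\label{LapMain}
\ex_x\big(e^{sS^*}\one_{\cA}\big)=\lap(s)+O\big(N^{-4}\lap(\kappa)\big).
\end{equation}
Moreover,
\begin{equation}\label{BadA}
\pr_x\big(\cA^c\cap\{S^*>\tau\}\big)\ll e^{-\kappa-cN/2}.
\end{equation}
\end{pro}

\begin{proof}
Let $R$ be as in Proposition \ref{Middle}, and put $F_0=e^{sH+itV}\,\ex e^{\kappa V}$, so that
$$e^{sS}=F_0\,f_{\kappa}^2\,e^{sT}.$$
We have $\|V\|\leq3\log U$, and hence $\|e^{itV}\|\leq e^{\eta N}$. By \eqref{Few} we have $\|e^{sH}\|\leq8^{N/U}e^{\kappa h}\leq e^{\eta N+\kappa h}$. Together with \eqref{Head} and \eqref{Approx}, these bounds show that
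$$\|F_0R^2\|\leq e^{(1-c+3\eta)N}\lap(\kappa).$$
It follows from \eqref{Transfer} that
$$\ex_x\big(F_0R^2e^{sT}\one_{\cG}\big)=\ex\big(F_0R^2e^{sT}\one_{\cG}\big)+O\big(e^{-(c-9\eta)N}\lap(\kappa)\big).$$
On $\cG$ we have $|F_0e^{sT}|\leq e^{2\eta N}\lap(\kappa)$, again by \eqref{Head}. So \eqref{Approx} allows us to replace $R^2$ by $f_{\kappa}^2\one_{\cT}$ on the left, and by $f_{\kappa}^2$ on the right. This gives
$$\ex_x\big(e^{sS}\one_{\cA}\big)=\ex\big(e^{sS}\one_{\cG}\big)+O\big(e^{-cN/2}\lap(\kappa)\big).$$

Next, \eqref{Scaling} shows that $\lap(2\kappa)^{1/2}=2^{\kappa}e^{o(N)}\lap(\kappa)$. By the Cauchy-Schwarz inequality, \eqref{Trunc} and \eqref{BadG},
$$\ex\big(e^{\kappa S}\one_{\cG^c}\big)\ll\lap(2\kappa)^{1/2}e^{-N}\ll e^{-N/4}\lap(\kappa).$$
Using \eqref{Trunc} once more, we obtain \eqref{LapMain} with $S$ in place of $S^*$. Since $e^{sS^*}-e^{sS}\ll N^{-4}e^{\kappa S}$, the case $t=0$ of this estimate shows that we may replace $S$ by $S^*$.

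Finally, $\pr_x(\cG^c)\leq e^{-\kappa-(1-\alpha-5\eta)N}$ by \eqref{BadG}. On $\cG\cap\{S^*>\tau\}$ we have $V=S-H-T\geq\tau-h-2\eta$. Hence \eqref{BadA} follows from \eqref{BadT}.
\end{proof}

\section{The distribution of extreme values of $\g$: proofs of Theorems \ref{Main}, \ref{Average} and \ref{Classical}}

All three theorems follow from the next statement.

\begin{pro}\label{General}
Fix $0<\alpha<1/c_*$, and let $B=B(\alpha)$ be as in Section 6. Let $x$ be large, and suppose that \eqref{Hyp} holds with $\sqrt{\log x}\leq N\leq\frac12\log x$. If $\tau\geq1$, $\kappa=\kappa(\tau)\leq\alpha N$ and $0<\delta\leq N^{-1/2}$, then
$$\frac{\Phi_x(\tau)}{\Phi(\tau)}=1+O\left(\frac{\kappa}{N}\right),\qquad\frac{\Phi_x(\tau)}{\Phi(\tau)}\gg1,\qquad\int_{\tau}^{\tau+\delta}\frac{\Phi_x(u)}{\Phi(u)}\,du=\delta+O\left(\frac1N\right).$$
\end{pro}

\begin{proof}
Let $\nu_x$ be the image under $S^*$ of the measure $\lap(\kappa)^{-1}e^{\kappa S^*}\one_{\cA}\,d\pr_x$. By \eqref{LapMain} its total mass is $1+O(N^{-4})$. Let $\nu_1$ be the probability measure proportional to $\nu_x$. Both $\nu_1$ and $\nu$ have first absolute moment $O(\log N)$, because $S^*\ll\log N$, $\tau\ll\log N$, and $\nu$ has bounded variance. Together with \eqref{LapMain}, this gives
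$$\widehat\nu_1(t)-\widehat\nu(t)\ll\min\big(N^{-4},|t|\log N\big)\qquad(|t|\leq t_0).$$
By Esseen's inequality \cite[Section XVI.3]{Fe} and Lemma \ref{Density}, the distribution functions of $\nu_1$ and $\nu$ differ by
$$\ll\int_{-t_0}^{t_0}\frac{|\widehat\nu_1(t)-\widehat\nu(t)|}{|t|}\,dt+\frac{\sup\rho}{t_0}\ll\frac{\sqrt\kappa}{N}.$$
Hence, uniformly for real $u$,
\begin{equation}\label{Disc}
E(u):=\nu_x\big((-\infty,u]\big)-\nu\big((-\infty,u]\big)\ll\frac{\sqrt\kappa}{N}.
\end{equation}

Let $\tau\leq u\leq\tau+N^{-1/2}$. Lemma \ref{Short} gives $\Phi_x(u)=\pr_x(S^*>u)+O(e^{-N})$, and \eqref{Scaling} gives $\lap(\kappa)e^{-\kappa u}=e^{-\kappa+o(N)}$. We therefore deduce from \eqref{BadA} that
\begin{equation}\label{Untilt}
\Phi_x(u)=\lap(\kappa)e^{-\kappa u}\bigg(\int_{(u,\infty)}e^{-\kappa(v-u)}\,d\nu_x(v)+O\big(e^{-cN/3}\big)\bigg).
\end{equation}
The same integral with $\nu$ in place of $\nu_x$ equals $\psi(u)$. Put
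$$q(u)=\int_u^{\infty}e^{-\kappa(v-u)}E(v)\,dv\ll\frac{1}{N\sqrt\kappa}.$$
Integrating by parts in \eqref{Untilt}, we obtain
\begin{equation}\label{Ratio}
\frac{\Phi_x(u)}{\Phi(u)}=1+\frac{\kappa q(u)-E(u)}{\psi(u)}+O\big(e^{-cN/4}\big).
\end{equation}
Since $\psi(u)\asymp1/\sqrt\kappa$, the first assertion follows.

The function $q$ is absolutely continuous, and $q'=\kappa q-E$ almost everywhere. By Lemma \ref{Density},
$$\int_{\tau}^{\tau+\delta}\frac{q'(u)}{\psi(u)}\,du=\left[\frac{q(u)}{\psi(u)}\right]_{\tau}^{\tau+\delta}+\int_{\tau}^{\tau+\delta}\frac{q(u)\psi'(u)}{\psi(u)^2}\,du\ll\frac{1+\delta\sqrt\kappa}{N}\ll\frac1N.$$
In view of \eqref{Ratio}, this proves the third assertion.

The second assertion follows from the first if $\kappa\leq c_2N$, where $c_2>0$ is a small constant. Suppose then that $\kappa>c_2N$. For any fixed $C_1$ and large $x$, Lemma \ref{Density} gives $\nu((\tau,\tau+C_1/N])\gg C_1\sqrt\kappa/N$, with an absolute implied constant. If $C_1$ is large enough, \eqref{Disc} yields
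$$\nu_x\big((\tau,\tau+C_1/N]\big)\geq\frac{\sqrt\kappa}{N}\geq\frac{c_2}{\sqrt\kappa}.$$
So for $u=\tau$ the integral in \eqref{Untilt} is at least $c_2e^{-C_1}/\sqrt\kappa\gg\psi(\tau)$, and hence $\Phi_x(\tau)\gg\Phi(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Average}]
We prove both theorems with $\theta_0$ replaced by any fixed $0<\theta<(1-\Theta)/c_*$. By Lemma \ref{Constant} this includes $\theta=\frac8{15}(1-\Theta)$. Choose positive $\alpha<1/c_*$ and $\vartheta<1-\Theta$ with $\theta<\alpha\vartheta$, and put $N=\vartheta\log x$. Then \eqref{Hyp} holds by Lemma \ref{Characters}(i). For $1\leq\tau\leq\tau^{\pm}(x,\theta)$, \eqref{Kappa} gives
$$\kappa\leq(\theta+o(1))\log x\leq\alpha N,\qquad\frac{\kappa}{N}\asymp\frac{e^{\tau}}{\tau\log x}.$$
Both theorems now follow from Proposition \ref{General}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Classical}]
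Take $\alpha=1/2$, and let $N$ be as in Lemma \ref{Characters}(ii) with $B=B(1/2)$. If $1\leq\tau\leq\log_2x+\log_4x-C$ and $C$ is large enough, then $\kappa\leq N/2$ by \eqref{Kappa}. The first assertion of Proposition \ref{General} is then the required estimate.
\end{proof}

\end{document}
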